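\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tk}{\mathcal{T}_{q+1}}
\newcommand{\bordtk}{\partial\mathcal{T}_{q+1}}
\newcommand{\ahead}[1]{\xrightarrow{#1}}

\title{An elementary proof of the optimal growth bound for cocycles of groups acting on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a closed group of automorphisms of the $(q+1)$-regular tree which is transitive on vertices and on ends. Gournay and Jolissaint found the optimal upper bound for the growth of its equivariant maps into Hilbert spaces, and showed that harmonic maps attain it. We give a short, self-contained proof of their theorem, with no representation theory and no spectral theory. The bound comes from the Cauchy--Schwarz inequality and a telescoping sum.
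\end{abstract}

\section{Introduction}

Groups acting properly on trees are basic examples of groups with the Haagerup property: they act properly, by affine isometries, on a Hilbert space. One may then ask how fast an orbit of such an action can grow. For the largest groups acting on a regular tree, the supply of actions is very limited. Nebbia \cite{N} proved that a closed group which is transitive on the vertices and on the boundary has only one irreducible unitary representation with non-zero first cohomology. For the same groups, Gournay and Jolissaint \cite{GJ} determined the fastest possible growth. The purpose of this note is to prove their result by elementary means.

Throughout, $q\geq 2$ is an integer, $\tk$ is the $(q+1)$-regular tree, $V$ is its vertex set, $d$ its distance and $\bordtk$ its boundary. A map $F$ from $V$ to a Hilbert space $\Hi$ is \textbf{harmonic} if its \textbf{Laplacian}
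$$
\mathcal{L}F(x)=\frac{1}{q+1}\sum_{y\sim x}\big(F(y)-F(x)\big)
$$
vanishes at every vertex. If a group $G\leq\mathrm{Aut}(\tk)$ has an affine isometric action $\alpha$ on $\Hi$, then $F$ is \textbf{equivariant} if $F(gx)=\alpha(g)F(x)$ for all $g\in G$ and $x\in V$. When moreover $F(x_0)=0$, the map $g\mapsto F(gx_0)$ is the cocycle of $\alpha$.

\begin{Thm}\label{main}\textup{(Theorem 1.2, \cite{GJ})}
Let $G\leq\mathrm{Aut}(\tk)$ be closed, non-compact, and transitive on both $V$ and $\bordtk$. Fix adjacent vertices $x_0$ and $x_1$.
\begin{enumerate}[(i)]
\item Let $F:V\to\Hi$ be equivariant for an affine isometric action of $G$ on a Hilbert space $\Hi$, with $F(x_0)=0$. Then, for every $x\in V$,
$$
\|F(x)\|^2\leq A\,d(x,x_0)-B+Bq^{-d(x,x_0)},
$$
where $A=\frac{q+1}{q-1}\|F(x_1)\|^2$ and $B=\frac{2q}{(q-1)^2}\|F(x_1)\|^2$.
\item If $F$ is also harmonic, then equality holds for every $x\in V$.
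\item Some affine isometric action of $G$ on a Hilbert space admits a non-constant harmonic equivariant map.
\end{enumerate}
\end{Thm}

As in the proof given in \cite{GJ}, the action in (iii) is part of the conclusion. It cannot be prescribed, as the trivial action shows.

We know of two earlier routes to the inequality. In \cite{GJ}, it is reduced to the estimate $\Re\langle\mathcal{L}F(x),F(x)\rangle\leq 0$, credited there to Valette. This estimate is proved by disintegrating the cocycle over irreducible representations, and then using the theory of Gelfand pairs and the vanishing of cohomology for spherical representations. Claim (iii) is deduced from Nebbia's theorem.

The second route is older. For odd $q$, Haagerup and Knudby \cite[Theorem 1.2 and \S5]{HK} obtained the same sharp bound, in the language of radial functions of negative type on free groups. They first prove a L\'evy--Khinchin formula, using Schoenberg's theorem, the spectral theorem and a weak limit of measures. They then compare the integrands through properties of Chebyshev polynomials. (They also mention an earlier proof of a linear bound in unpublished lecture notes, which we have not seen.) For one particular harmonic cocycle, Dumont \cite{D} obtained linear bounds, with non-optimal constants, by direct computation.

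Both routes decompose $F$, or its kernel, into irreducible pieces. We do not decompose anything. We average the increments of $F$ over the edges lying $r$ steps ahead of a given edge, and we expand the squared norm of a sum of such averages. The resulting inequalities telescope. This is Lemma \ref{key}, whose proof is new to our knowledge. It involves only finite sums.

The tools themselves are familiar from the study of invariant processes on trees. Our averages are iterates of the non-backtracking operator, which is used to bound correlations in \cite{BGHV}, and sums over the branches at a vertex are used to bound correlations in \cite[\S6]{GH}. For (iii), we project the Haagerup cocycle onto the divergence-free flows. This construction was suggested by Valette and is analysed in \cite[\S4]{GJ} with the Green kernel. For our purpose, it is enough to exhibit one non-zero flow.

Section 2 reduces the problem to a sequence of inner products. Claims (i) and (ii) are proved in \S\ref{s12} and \S\ref{skey}, and Claim (iii) in \S\ref{s3}. Section 4 restates the result for kernels of negative type and settles the case of equality.

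\section{Equivariance and Radiality}

A complex Hilbert space will be viewed as a real one, by taking the real part of its inner product.

\subsection{Definition of radial maps}

We call $F:V\to\Hi$ \textbf{radial} if there is a function $\varphi$ such that
$$
\|F(x)-F(y)\|^2=\varphi(d(x,y))\qquad\text{for all }x,y\in V.
$$
In (i) and (ii), the group serves only to ensure this property, through the following classical fact. It is quoted in \cite{GJ} from \cite[Proposition I.10.1]{FTN}; we include the usual Baire category argument for completeness.

\begin{Lem}\label{trans}
A group $G$ as in Theorem \ref{main} is transitive on the ordered pairs of vertices at any given distance. Hence every equivariant map is radial.
\end{Lem}

\begin{proof}
The stabiliser $K=G_{x_0}$ is compact and has countable index. So, for any $\omega\in\bordtk$, countably many translates of the compact set $K\omega$ cover $\bordtk$. By Baire's theorem, $K\omega$ has an interior point and, being an orbit, it is open. As $\bordtk$ is compact, there is $R\geq 1$ such that any two rays from $x_0$ sharing their first $R$ edges lie in the same $K$-orbit. By transitivity on $V$, the same holds at every vertex.

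Now take any two rays from $x_0$. Since $q+1\geq 3$, we can go out from $x_0$ in a direction used by neither, up to a vertex $y$ at distance $R$. Prefixing both rays with $[y,x_0]$ gives two rays from $y$ sharing their first $R$ edges. An element of $G_y$ maps one onto the other, and it necessarily fixes $x_0$. Thus $K$ is transitive on the rays from $x_0$, hence on each sphere about $x_0$. Transitivity on $V$ finishes the proof.
\end{proof}

\subsection{Increments of a radial map}

Let $\E$ be the set of oriented edges. For $e=(x,y)\in\E$, put $\overline{e}=(y,x)$ and $\nabla F(e)=F(y)-F(x)$. For $k\geq 0$, we say that $f$ is \textbf{$k$ steps ahead} of $e$, and write $e\ahead{k}f$, if some geodesic $(y_0,\dots,y_{k+1})$ has first edge $e$ and last edge $f$. There are $q^k$ such edges $f$. The relation $e\ahead{k}f$ is equivalent to $\overline{f}\ahead{k}\overline{e}$. Since paths without backtracking are geodesics, $e\ahead{j}e'\ahead{k}f$ implies $e\ahead{j+k}f$.

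Let $F$ be radial. The identity
$$
2\langle b-a,b'-a'\rangle=\|a-b'\|^2+\|b-a'\|^2-\|a-a'\|^2-\|b-b'\|^2
$$
shows that
\begin{equation}\label{ck}
\langle\nabla F(e),\nabla F(f)\rangle=c_k\qquad\text{whenever }e\ahead{k}f,
\end{equation}
where $c_0=\varphi(1)$ and $2c_k=\varphi(k+1)-2\varphi(k)+\varphi(k-1)$ for $k\geq1$. Summing these second differences, we obtain, for $m\geq 1$,
\begin{equation}\label{incr}
\varphi(m)-\varphi(m-1)=2\sum_{k=0}^{m-1}c_k-c_0 .
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Claims (i) and (ii)}\label{s12}

Both claims rest on one estimate.

\begin{Lem}\label{key}
For every radial map $F$ and every $m\geq 1$,
$$
\sum_{k=0}^{m-1}c_k\leq\frac{q(1-q^{-m})}{q-1}\,c_0,
$$
with equality if $F$ is harmonic.
\end{Lem}

We prove it in the next subsection. Let $F$ be as in (i). It is radial by Lemma \ref{trans}, and $c_0=\|F(x_1)\|^2$. For $n=d(x,x_0)$, formula (\ref{incr}) and Lemma \ref{key} give
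$$
\|F(x)\|^2=\varphi(n)\leq\sum_{m=1}^{n}\left(\frac{q+1}{q-1}-\frac{2q^{1-m}}{q-1}\right)c_0=An-B+Bq^{-n},
$$
with equality if $F$ is harmonic.\hfill$\square$

\subsection{Proof of Lemma \ref{key}}\label{skey}

Let $v_r(e)$ be the average of $\nabla F$ over the $q^r$ edges which are $r$ steps ahead of $e$. Thus $v_0=\nabla F$, and $q\,v_{r+1}(e)$ is the sum of $v_r$ over the $q$ edges one step ahead of $e$. These $q$ edges have a common origin.

If $F$ is harmonic, then $q\,v_1(e)=-\nabla F(\overline{e})=v_0(e)$ for every $e$. By induction $v_k=q^{-k}v_0$, so $c_k=\langle v_0(e),v_k(e)\rangle=q^{-k}c_0$. This gives the equality. We turn to the general case.

\medskip
\noindent\textbf{Inner products.} Suppose that $\overline{e}\ahead{j}e'$. If $f$ and $f'$ are $r$ steps ahead of $e$ and $e'$ respectively, then $\overline{f}\ahead{r}\overline{e}\ahead{j}e'\ahead{r}f'$. Hence $\langle\nabla F(f),\nabla F(f')\rangle=-c_{2r+j}$ by (\ref{ck}). Averaging over $f$ and $f'$, for $j=0$ and $j=1$, we get
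\begin{align}
\langle v_r(e),v_r(\overline{e})\rangle&=-c_{2r},\label{opp}\\
\langle v_r(e),v_r(e')\rangle&=-c_{2r+1}\quad\text{if $e\neq e'$ have the same origin.}\label{sib}
\end{align}

\noindent\textbf{Norms.} Suppose that $\|v_r(e)\|^2$ takes the same value $N_r$ for all $e$. This is true for $r=0$, with $N_0=c_0$. By (\ref{sib}), any $p$ distinct edges $e_1,\dots,e_p$ with a common origin satisfy
\begin{equation}\label{star}
\|v_r(e_1)+\dots+v_r(e_p)\|^2=p\big(N_r-(p-1)c_{2r+1}\big).
\end{equation}
Taking $p=q$ shows that $\|v_{r+1}(e)\|^2$ is again independent of $e$, so $N_r$ is defined for all $r$. It also gives the first of the three relations
\begin{equation}\label{three}
(q-1)c_{2r+1}=N_r-qN_{r+1},\qquad qc_{2r+1}\leq N_r,\qquad c_{2r}\leq N_r .
\end{equation}
The second is (\ref{star}) with $p=q+1$. The third is the Cauchy--Schwarz inequality applied to (\ref{opp}). Note that the first two imply $qN_{r+1}\geq N_r/q$.

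\medskip
\noindent\textbf{Telescoping.} Put $t_{2r}=qN_r$ and $t_{2r+1}=N_r$. By what we have just shown, for $k$ of either parity,
$$
(q-1)c_k\leq t_k-t_{k+1}\qquad\text{and}\qquad t_{k+1}\geq t_k/q .
$$
Therefore
$$
(q-1)\sum_{k=0}^{m-1}c_k\leq t_0-t_m\leq(1-q^{-m})\,t_0=q(1-q^{-m})\,c_0 .
$$
This proves the lemma.\hfill$\square$

\subsection{Proof of Claim (iii)}\label{s3}

Let $\ell^2_{\mathrm{alt}}(\E)$ be the space of square-summable real functions $\xi$ on $\E$ with $\xi(\overline{e})=-\xi(e)$. Its inner product is $\langle\xi,\eta\rangle=\frac12\sum_e\xi(e)\eta(e)$, and $G$ acts on it by a natural orthogonal representation $\pi$. Let $\chi_{x\to y}$ take the value $1$ on the edges of the geodesic from $x$ to $y$, the value $-1$ on their reverses, and $0$ elsewhere. Then $\chi_{x\to y}+\chi_{y\to z}=\chi_{x\to z}$ and $\pi(g)\chi_{x\to y}=\chi_{gx\to gy}$.

The subspace of \textbf{divergence-free flows}
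$$
\Hi=\Big\{\xi\in\ell^2_{\mathrm{alt}}(\E)\ :\ \sum_{y\sim x}\xi(x,y)=0\text{ for all }x\in V\Big\}
$$
is closed and invariant, so the orthogonal projection $P$ onto $\Hi$ commutes with $\pi$. For $x\in V$, $g\in G$ and $\xi\in\Hi$, set
$$
F(x)=P\chi_{x_0\to x},\qquad\alpha(g)\xi=\pi(g)\xi+F(gx_0).
$$
The two identities for $\chi$ give $\alpha(g)F(x)=F(gx)$, and then $\alpha(g)\alpha(h)=\alpha(gh)$. So $\alpha$ is an affine isometric action and $F$ is equivariant. The action is continuous, because $\pi$ is strongly continuous and $g\mapsto F(gx_0)$ is locally constant.

For $\xi\in\Hi$ and $x\sim y$, we have
\begin{equation}\label{repro}
\langle\xi,F(y)-F(x)\rangle=\langle\xi,\chi_{x\to y}\rangle=\xi(x,y).
\end{equation}
Summing over the neighbours $y$ of $x$ shows that $\mathcal{L}F(x)\in\Hi$ is orthogonal to $\Hi$. Hence $F$ is harmonic.

By (\ref{repro}), $F$ is non-constant as soon as $\Hi\neq 0$. Fix $e\in\E$ and send a unit flow through $e$, split evenly at each vertex on either side. In other words, put $\xi(f)=-\xi(\overline{f})=q^{-k}$ whenever $e\ahead{k}f$ or $f\ahead{k}e$. At each vertex, one edge carrying $q^{-k}$ balances $q$ edges carrying $q^{-k-1}$. Moreover, $\|\xi\|^2=1+2\sum_{k\geq1}q^kq^{-2k}<\infty$. So $\xi$ is a non-zero element of $\Hi$. Complexifying gives an example on a complex Hilbert space. The proof of Theorem \ref{main} is complete.\hfill$\square$

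\section{Conditionally negative type kernels on $\tk$}

A kernel on $V$ is \textbf{conditionally of negative type} precisely when it has the form $\|F(x)-F(y)\|^2$ for a map $F$ into a Hilbert space (see \cite[Appendix C]{BHV}). Lemma \ref{key} makes no reference to a group, so it applies to every such kernel which depends only on the distance. It also yields a converse to Claim (ii).

\begin{Cor}
Let $\varphi(d(x,y))=\|F(x)-F(y)\|^2$ be a kernel of this kind. For every $n\geq2$ and every $x\in V$,
$$
\varphi(n)\leq\left(\frac{q+1}{q-1}\,n-\frac{2q(1-q^{-n})}{(q-1)^2}\right)\varphi(1)-\frac{2(q+1)}{q}\,\|\mathcal{L}F(x)\|^2 .
$$
In particular, if the bound of Theorem \ref{main}.(i) is attained at one vertex at distance at least $2$ from $x_0$, then $F$ is harmonic.
\end{Cor}

\begin{proof}
For $m=2$, the two sides of Lemma \ref{key} differ by $(c_0-qc_1)/q$. By (\ref{star}) with $r=0$ and $p=q+1$, this equals $\frac{q+1}{q}\|\mathcal{L}F(x)\|^2$. It suffices to keep this term in the summation of \S\ref{s12}.
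\end{proof}

\end{document}
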